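\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{counterexample}[theorem]{Counterexample}

\newcommand\R{\mathbb R}
\newcommand\espH{\mathbb H}
\newcommand\espU{\mathbb U}
\newcommand\espV{\mathbb V}
\newcommand\coef{\mathcal B}
\newcommand\Pred{\mathcal P}
\newcommand\tribu{\mathcal F}
\newcommand\transl{\mathfrak T}
\newcommand\ctlip{\mathfrak h}
\newcommand\ctgrowth{\mathfrak g}
\newcommand\HS{\mathrm L_2^0}
\newcommand\Ltwo{\mathrm L^2}
\newcommand\prob{\mathrm P}
\newcommand\norm[1]{\lVert #1\rVert}
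\DeclareMathOperator{\expect}{E}
\DeclareMathOperator{\law}{law}
\renewcommand\epsilon{\varepsilon}
\numberwithin{equation}{section}

\title{Almost periodicity and periodicity for semilinear
stochastic equations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Keywords: Wiener shift; stochastic evolution equation;
$\theta$-almost periodicity; almost periodicity in path distribution

\tableofcontents

\begin{abstract}
We give a short proof of Raynaud de Fitte's theorem that the bounded mild
solution of an almost periodic semilinear stochastic equation in a Hilbert
space is $\theta$-almost periodic and almost periodic in path distribution.
Both properties follow from one application of Fatou's lemma, which shows
that the solution is continuous under pointwise convergence of the
coefficients. The smallness condition in the original statement needs a
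correction. Our proof covers all values of the constants for which that
statement is true, as well as the corrected condition.
\end{abstract}

\section{Introduction}

Consider, in a Hilbert space, the equation
\begin{equation}\label{eq:sde}
 dX(t)=\bigl(AX(t)+F(t,X(t))\bigr)\,dt+G(t,X(t))\,dW(t),\qquad t\in\R,
\end{equation}
where $A$ generates an exponentially stable semigroup and $F$, $G$ are
Lipschitz in the state and almost periodic in time. Solutions whose path
distribution is almost periodic were obtained by Da Prato and Tudor
\cite{DT}, and under other hypotheses by Kamenskii, Mellah and Raynaud de
Fitte \cite{KMR}. Almost periodicity in square mean is too much to ask
\cite{MR}, unless the noise is shifted together with time. This leads to
the $\theta$-almost periodicity of Zhang and Zheng \cite{ZZ} and Raynaud de
Fitte \cite{RF}. The main theorem of \cite{RF}, Theorem 5.5, states that
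for a small Lipschitz constant \eqref{eq:sde} has a unique bounded mild
solution, which is both $\theta$-almost periodic and almost periodic in path
distribution.

The proof in \cite{RF} first establishes closure, continuity and compactness
properties of $\theta$-almost periodic processes. It then shows, by tightness
and uniform integrability, that the integral operator of \eqref{eq:sde}
preserves this class. Path distributions need a second truncation argument
and a criterion of Arzel\`a--Ascoli type. The invariant class method is used
again in \cite{MaR} for fractional noise, and the theorem is extended to
pseudo almost periodicity in \cite{CD}.

None of these steps is needed here. Write $b=(F,G)$, and let $X_b$ be the
bounded solution. We show that $X_b$ is continuous in $b$ for
\emph{pointwise} convergence, and that translating $b$ amounts to translating
$X_b$ along with the noise. Any continuous function of $b$ inherits the
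almost periodicity of $b$, and the theorem follows.

Deducing the recurrence of a solution from its dependence on the
coefficients is an old idea: it is Shcherbakov's comparability method, which
Cheban and Liu \cite{CL} applied to recurrence in distribution for
\eqref{eq:sde}. See also \cite{ChL} for monotone equations. The translation
identity appears in \cite{RF} as a change of variable, and is used by Feng,
Qu and Zhao \cite{FQZ} for quasi-periodic equations in $\R^d$. Continuity
under pointwise convergence of the coefficients is known for the initial
value problem \cite[Proposition 3.1]{DT}. Our contribution is to obtain it
in a few lines for the bounded solution on the whole line, in a norm strong
enough to give all the conclusions at once. In particular we avoid the
moments of order $p>2$ used in \cite{KMR,CL}, and the second smallness
condition of \cite{KMR}.

One point of the statement has to be corrected. If $\delta$ is the decay rate
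of the semigroup and $\ctlip$ the Lipschitz constant, the
hypothesis\footnote{All references to \cite{RF} are to the text of January
2020.} of \cite[Theorem 5.5]{RF} is
\begin{equation}\label{eq:printed}
 2\ctlip^2\Bigl(1+\frac1{2\delta}\Bigr)<1 .
\end{equation}
When $\delta<1/2$ this allows $\ctlip\geq\delta$, and then there may be no
bounded solution (Counterexample \ref{cex}). We assume instead that
\begin{equation}\label{eq:small}
 \ctlip^2<\begin{cases}\delta^2&\text{if }\delta\leq1,\\
                       2\delta-1&\text{if }\delta\geq1.\end{cases}
\end{equation}
This covers every pair $(\delta,\ctlip)$ for which the original statement is
true. It is also weaker than the condition that the argument of \cite{RF}
gives once repaired (Remark \ref{rem:constants}).

Section \ref{sec:setting} contains the definitions and the classical facts
that we use; no result of \cite{RF} is among them. Section \ref{sec:ap}
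transfers almost periodicity from the coefficients to their continuous
functions. Section \ref{sec:sde} studies the map $b\mapsto X_b$, proves the
theorem, and compares the smallness conditions.

\section{General setting}\label{sec:setting}

\paragraph{The Wiener shift}
Let $\espU$ and $\espH$ be separable real Hilbert spaces. Let $\Omega$ be the
space of continuous paths $\omega:\R\to\espU$ with $\omega(0)=0$, and let
$\prob$ be the probability under which $W(t,\omega)=\omega(t)$ is a two-sided
Wiener process with trace class covariance $Q$.\footnote{For cylindrical
noise, take paths in a larger Hilbert space, as in \cite[Chapter 4]{DZ}. The
proofs do not change.} The filtration $(\tribu_t)$ is the augmented filtration
of the increments $W(v)-W(u)$, $u\leq v\leq t$. The shifts
$\theta_\tau\omega=\omega(\tau+\cdot)-\omega(\tau)$ form a group and preserve
$\prob$. The translates of a process $Y$ are
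\[
 \transl_\tau Y(t,\omega)=Y(t+\tau,\theta_{-\tau}\omega).
\]
Since
\begin{equation}\label{eq:increments}
 \bigl(W(v)-W(u)\bigr)\circ\theta_{-\tau}=W(v-\tau)-W(u-\tau),
\end{equation}
composition with $\theta_{-\tau}$ turns $\tribu_t$-measurable variables into
$\tribu_{t-\tau}$-measurable ones. Hence $\transl_\tau$ preserves
predictability.

For a separable Banach space $\espV$, let $\Pred(\espV)$ be the space of
predictable $\espV$-valued processes, up to modification, such that
\[
 \norm{Y}_\infty:=\sup_{t\in\R}\bigl(\expect\norm{Y(t)}^2\bigr)^{1/2}<\infty .
\]
It is a Banach space: a series with $\sum\norm{Y_n}_\infty<\infty$ converges
to its pointwise sum, set to $0$ on the predictable set where it diverges.

\paragraph{Almost periodicity}
Let $x$ be a continuous function from $\R$ to a metric space $(\mathbb Y,d)$.
A real number $\tau$ is an \emph{$\epsilon$-almost period} of $x$ if
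$\sup_t d(x(t+\tau),x(t))\leq\epsilon$. The function is \emph{almost periodic}
if, for each $\epsilon>0$, these numbers form a \emph{relatively dense} set,
that is, a set which meets all intervals of some fixed length. We use two
textbook facts on almost periodic functions with values in Banach spaces
\cite[Chapter 1]{LZ}:
\begin{enumerate}[(A)]
\item every sequence of translates of such a function has a uniformly
 convergent subsequence;
\item the common $\epsilon$-almost periods of finitely many such functions
 form a relatively dense set.
\end{enumerate}

\begin{definition}[\cite{RF}]
Let $X\in\Pred(\espH)$ have continuous paths.
\begin{enumerate}[(a)]
\item $X$ is \emph{$\theta$-almost periodic in square mean} if
 $(t,s)\mapsto\transl_sX(t)$ is continuous from $\R^2$ to
 $\Ltwo(\Omega;\espH)$ and, for each $\epsilon>0$, the set of $\tau$ such that
 $\norm{\transl_\tau X-X}_\infty\leq\epsilon$ is relatively dense. This
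 implies \emph{$\theta$-almost periodicity}, which is the same property
 with the distance $\expect(\norm{\xi-\eta}\wedge1)$ in place of the
 $\Ltwo$ distance.
\item $X$ is \emph{almost periodic in path distribution} (APPD) if
 $t\mapsto\law(\transl_tX)$ is almost periodic. Here laws are taken on
 $\mathrm C(\R;\espH)$ with the topology of locally uniform convergence, and
 are endowed with any distance compatible with weak convergence.
\item $X$ is \emph{$\theta$-$\tau$-periodic} if $\transl_\tau X=X$, and
 \emph{$\theta$-stationary} if this holds for all $\tau$. It is
 \emph{periodic in finite-dimensional distribution} (PFD) if the
 finite-dimensional distributions of $\transl_tX$ are periodic in $t$, with a
 common period.
\end{enumerate}
\end{definition}

\paragraph{The equation}
Let $\HS$ be the space of Hilbert--Schmidt operators from $Q^{1/2}\espU$ to
$\espH$. We give $\espH\times\HS$ the norm $\norm{(f,g)}=\norm f+\norm g$, and
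regard $b=(F,G)$ as a map from $\R\times\espH$ to $\espH\times\HS$. The
hypotheses are the following, with constants $\delta,\ctlip,\ctgrowth>0$.
\begin{enumerate}[(H1)]
\item $A$ generates a $C_0$-semigroup $S$ on $\espH$ with
 $\norm{S(t)}\leq e^{-\delta t}$ for $t\geq0$.
\item For all $t\in\R$ and $x,y\in\espH$,
 \[
 \norm{b(t,x)-b(t,y)}\leq\ctlip\norm{x-y},\qquad
 \norm{b(t,x)}\leq\ctgrowth(1+\norm x).
 \]
\item For each $x\in\espH$, the functions $F(\cdot,x)$ and $G(\cdot,x)$ are
 almost periodic.
\end{enumerate}
In \cite{RF}, (H3) is assumed uniformly for $x$ in compact sets, which implies
the form above. A \emph{bounded mild solution} of \eqref{eq:sde} is a process
$X\in\Pred(\espH)$ such that, for all $s\leq t$, almost surely,
\begin{multline}\label{eq:mild}
 X(t)=S(t-s)X(s)+\int_s^tS(t-u)F(u,X(u))\,du\\
 +\int_s^tS(t-u)G(u,X(u))\,dW(u).
\end{multline}

Besides It\^o's isometry and formula, we need the maximal inequality for
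contraction semigroups \cite[Theorem 6.10]{DZ}, which is also used in
\cite{RF}. It says that, for $g\in\Pred(\HS)$ and $r<r'$, the process
$\int_r^tS(t-u)g(u)\,dW(u)$, $t\in[r,r']$, has a continuous modification, and
\begin{equation}\label{eq:maximal}
 \expect\sup_{r\leq t\leq r'}\Bigl\lVert\int_r^tS(t-u)g(u)\,dW(u)\Bigr\rVert^2
 \leq C\int_r^{r'}\expect\norm{g(u)}^2\,du,
\end{equation}
where $C$ does not depend on $g$.

\section{Almost periodicity of functions of the coefficients}\label{sec:ap}

Let $\coef$ be the set of all Borel maps $b:\R\times\espH\to\espH\times\HS$
satisfying (H2), with $\ctlip$ and $\ctgrowth$ fixed. It is stable under
pointwise limits of sequences and under the translations
$b^\tau(t,x)=b(t+\tau,x)$. The next statement is a form of the comparability
principle mentioned in the introduction.

\begin{proposition}[Transfer of almost periodicity]\label{prop:transfer}
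Let $\Phi$ be a map from $\coef$ to a metric space $(\mathbb Y,d)$ which sends
pointwise convergent sequences $b_n\to b^*$ to convergent sequences
$\Phi(b_n)\to\Phi(b^*)$. If $b\in\coef$ satisfies {\rm(H3)}, then
$t\mapsto\Phi(b^t)$ is almost periodic.
\end{proposition}

\begin{proof}
The function is continuous, because $b^{t_n}\to b^t$ pointwise when
$t_n\to t$. Let $(x_i)$ be dense in $\espH$, and let $T_n$ be the set of
common $1/n$-almost periods of $b(\cdot,x_1),\dots,b(\cdot,x_n)$. It is
relatively dense by (B). Given $\epsilon>0$, it suffices to show that some
$T_n$ consists of $\epsilon$-almost periods of $t\mapsto\Phi(b^t)$. If not,
there are $\tau_n\in T_n$ and $t_n\in\R$ with
\begin{equation}\label{eq:contra}
 d\bigl(\Phi(b^{t_n+\tau_n}),\Phi(b^{t_n})\bigr)>\epsilon\qquad(n\geq1).
\end{equation}
By (A) and diagonal extraction, along a subsequence, $b^{t_n}(t,x_i)$
converges for all $t$ and $i$. Since $\tau_n\in T_n$, the sequence
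$b^{t_n+\tau_n}(t,x_i)$ has the same limit. The common Lipschitz bound extends
this from the points $x_i$ to all $x\in\espH$. So, along the subsequence,
$b^{t_n}$ and $b^{t_n+\tau_n}$ converge pointwise to the same element of
$\coef$, which contradicts \eqref{eq:contra}.
\end{proof}

\section{Application to stochastic differential equations}\label{sec:sde}

We assume (H1) and set
\[
 c=\min(1,\delta),\qquad \gamma=2\delta-c>0,\qquad
 q=\frac{\ctlip^2}{c\gamma}.
\]
Condition \eqref{eq:small} says exactly that $q<1$.

\subsection{The linear equation}

For $\phi=(f,g)\in\Pred(\espH\times\HS)$, let
\[
 K\phi(t)=\int_{-\infty}^tS(t-u)f(u)\,du+\int_{-\infty}^tS(t-u)g(u)\,dW(u).
\]
Both integrals converge in $\Ltwo(\Omega;\espH)$ by (H1). Splitting them at
$s\leq t$ gives
\begin{equation}\label{eq:split}
 K\phi(t)=S(t-s)K\phi(s)+\int_s^tS(t-u)f(u)\,du+\int_s^tS(t-u)g(u)\,dW(u).
\end{equation}
Thus $K\phi$ has a continuous modification on each compact interval, hence on
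$\R$. We always use this modification, which is predictable.

\begin{lemma}\label{lem:K}
For $\phi\in\Pred(\espH\times\HS)$, $t,\tau\in\R$ and $N>0$,
\begin{align}
 \expect\norm{K\phi(t)}^2
 &\leq\frac1c\int_{-\infty}^te^{-\gamma(t-s)}\expect\norm{\phi(s)}^2\,ds,
 \label{eq:K1}\\
 \expect\sup_{|t|\leq N}\norm{K\phi(t)}^2
 &\leq C_N\int_{-\infty}^Ne^{\gamma s}\expect\norm{\phi(s)}^2\,ds,
 \label{eq:K2}\\
 \transl_\tau K\phi&=K\transl_\tau\phi,\label{eq:K3}
\end{align}
where $C_N$ does not depend on $\phi$.
\end{lemma}

\begin{proof}
Fix $r<t$. As in the mild It\^o formula of \cite{DJR}, we freeze $t$ and
consider the square integrable It\^o process
\[
 V(s)=\int_r^sS(t-u)f(u)\,du+\int_r^sS(t-u)g(u)\,dW(u),\qquad r\leq s\leq t.
\]
By It\^o's formula, $m(s)=\expect\norm{V(s)}^2$ is absolutely continuous. Using
$2\langle v,w\rangle\leq c\norm v^2+c^{-1}\norm w^2$ and $c\leq1$, we get,
for almost every $s$,
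\begin{align*}
 m'(s)&=2\expect\langle V(s),S(t-s)f(s)\rangle+\expect\norm{S(t-s)g(s)}^2\\
 &\leq c\,m(s)+c^{-1}e^{-2\delta(t-s)}\expect\norm{\phi(s)}^2 .
\end{align*}
Multiply by $e^{c(t-s)}$ and integrate over $[r,t]$, noting that $m(r)=0$.
Letting $r\to-\infty$ gives \eqref{eq:K1}.

For \eqref{eq:K2}, take $s=-N$ in \eqref{eq:split}. Bound the three terms by
\eqref{eq:K1}, the Cauchy--Schwarz inequality and \eqref{eq:maximal}
respectively.

Finally, \eqref{eq:increments} gives
$\bigl(\int_\R\psi\,dW\bigr)\circ\theta_{-\tau}=\int_\R\transl_\tau\psi\,dW$
for elementary predictable $\psi$. By It\^o's isometry, this extends to all
predictable $\psi\in\Ltwo(\R\times\Omega;\HS)$. The choice
$\psi(u)=\mathbf 1_{\{u\leq t+\tau\}}S(t+\tau-u)g(u)$ proves \eqref{eq:K3} for
the stochastic integral. For the other integral, it is an ordinary change of
variable.
\end{proof}

\subsection{The bounded solution as a function of the coefficients}

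\begin{proposition}[Existence and translation]\label{prop:exist}
Assume \eqref{eq:small}. For each $b\in\coef$, Equation \eqref{eq:sde} has a
unique bounded mild solution $X_b$. It satisfies $X_b=K\bigl(b(\cdot,X_b)\bigr)$,
so it can be taken with continuous paths. Moreover
$\sup_{b\in\coef}\norm{X_b}_\infty<\infty$, and
\begin{equation}\label{eq:equiv}
 \transl_\tau X_b=X_{b^\tau}\qquad(\tau\in\R).
\end{equation}
\end{proposition}

\begin{proof}
Let $\Gamma_bY=K\bigl(b(\cdot,Y)\bigr)$ for $Y\in\Pred(\espH)$. The fixed points
of $\Gamma_b$ are the bounded mild solutions: use \eqref{eq:split} in one
direction, and let $s\to-\infty$ in \eqref{eq:mild} in the other. By
\eqref{eq:K1} and (H2), $\Gamma_b$ is a $\sqrt q$-contraction of
$\Pred(\espH)$, and $\norm{\Gamma_b0}_\infty\leq\ctgrowth/\sqrt{c\gamma}$. It
therefore has a unique fixed point, of norm at most
$\ctgrowth/\bigl((1-\sqrt q)\sqrt{c\gamma}\bigr)$. By \eqref{eq:K3},
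$\transl_\tau\Gamma_b=\Gamma_{b^\tau}\transl_\tau$, so $\transl_\tau X_b$ is the
fixed point of $\Gamma_{b^\tau}$.
\end{proof}

The following proposition is the main step.

\begin{proposition}[Continuity]\label{prop:cont}
Assume \eqref{eq:small}. If $b_n\to b$ pointwise in $\coef$, then, for every
$N>0$,
\[
 \lim_{n\to\infty}\expect\sup_{|t|\leq N}\norm{X_{b_n}(t)-X_b(t)}^2=0 .
\]
\end{proposition}

\begin{proof}
Let $\phi_n=b_n(\cdot,X_{b_n})-b(\cdot,X_b)$, so that $X_{b_n}-X_b=K\phi_n$. By
Proposition \ref{prop:exist} and (H2), $\sup_n\norm{\phi_n}_\infty<\infty$. In
particular, the function
\[
 a(t)=\limsup_{n\to\infty}\expect\norm{\phi_n(t)}^2
\]
is bounded. The Lipschitz condition gives
\[
 \norm{\phi_n(t)}\leq\ctlip\norm{K\phi_n(t)}
 +\norm{b_n(t,X_b(t))-b(t,X_b(t))}.
\]
For fixed $t$, the last term tends to $0$ for every $\omega$ and is dominated
by $2\ctgrowth(1+\norm{X_b(t)})$, so it tends to $0$ in $\Ltwo$. Hence, by
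\eqref{eq:K1} and Fatou's lemma for upper limits,
\[
 a(t)\leq\ctlip^2\limsup_{n\to\infty}\expect\norm{K\phi_n(t)}^2
 \leq\frac{\ctlip^2}{c}\int_{-\infty}^te^{-\gamma(t-s)}a(s)\,ds
 \leq q\sup_{s\in\R}a(s).
\]
As $q<1$, this forces $a=0$. Dominated convergence in \eqref{eq:K2} finishes
the proof.
\end{proof}

\begin{theorem}[Almost periodic and periodic solutions]\label{theo:main}
Assume {\rm(H1)}, {\rm(H2)}, {\rm(H3)} and \eqref{eq:small}. Then
\eqref{eq:sde} has a unique bounded mild solution $X$. It has a continuous
modification and satisfies
\[
 X(t)=\int_{-\infty}^tS(t-u)F(u,X(u))\,du
     +\int_{-\infty}^tS(t-u)G(u,X(u))\,dW(u).
\]
It is $\theta$-almost periodic in square mean, hence $\theta$-almost periodic,
and it is APPD.

If $F$ and $G$ are $\tau$-periodic in time, then $X$ is
$\theta$-$\tau$-periodic and PFD. If they do not depend on time, then $X$ is
$\theta$-stationary.
\end{theorem}

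\begin{proof}
Proposition \ref{prop:exist} gives the first assertions, with $X=X_b$, and
the identity $\transl_tX=X_{b^t}$. By Proposition \ref{prop:cont}, the two maps
\[
 b^*\mapsto\law(X_{b^*}),\qquad b^*\mapsto X_{b^*}(0)\in\Ltwo(\Omega;\espH)
 \qquad(b^*\in\coef)
\]
satisfy the hypothesis of Proposition \ref{prop:transfer}. The first map shows
that $X$ is APPD. The second shows that $Z(t)=\transl_tX(0)$ is almost periodic
in $\Ltwo(\Omega;\espH)$. Since $\theta_{-t}$ preserves $\prob$,
\[
 \expect\norm{\transl_\tau X(t)-X(t)}^2=\expect\norm{Z(t+\tau)-Z(t)}^2,
\]
so each $\epsilon$-almost period $\tau$ of $Z$ satisfies
$\norm{\transl_\tau X-X}_\infty\leq\epsilon$.

For joint continuity, let $(t_n,s_n)\to(t,s)$ with $|t_n|\leq N$. Then
\[
 \norm{\transl_{s_n}X(t_n)-\transl_sX(t)}
 \leq\sup_{|u|\leq N}\norm{X_{b^{s_n}}(u)-X_{b^s}(u)}
 +\norm{X_{b^s}(t_n)-X_{b^s}(t)}.
\]
The first term on the right tends to $0$ in $\Ltwo$ by Proposition
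\ref{prop:cont}. So does the second, by continuity of paths and the domination
provided by \eqref{eq:K2}. Thus $X$ is $\theta$-almost periodic in square mean.

If $b^\tau=b$, then \eqref{eq:equiv} gives $\transl_{t+\tau}X=\transl_tX$ for
all $t$, so $X$ is $\theta$-$\tau$-periodic and PFD. When $b$ does not depend
on time, this holds for every $\tau$.
\end{proof}

\subsection{Comparison of the smallness conditions}

\begin{counterexample}\label{cex}
Let $\ctlip\geq\delta$. Take $\espH=\R$, $A=-\delta$, $F(t,x)=\delta x+1$ and
$G=0$. Then (H1)--(H3) hold. If $X$ were a bounded mild solution, taking
expectations in \eqref{eq:mild} would show that $\mu(t)=\expect X(t)$ is a
bounded solution of $\mu'=-\delta\mu+(\delta\mu+1)=1$, which is impossible. For
$\delta=\ctlip=1/4$, the left side of \eqref{eq:printed} equals $3/8$. So
\eqref{eq:printed} alone does not imply the conclusion of the theorem.
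\end{counterexample}

\begin{remark}\label{rem:constants}
\begin{enumerate}
\item Condition \eqref{eq:printed} reads $\ctlip^2<\delta/(2\delta+1)$. For
 $\delta\geq1$ this bound is less than $1/2<2\delta-1$, and for
 $1/2\leq\delta\leq1$ it is at most $\delta/2\leq\delta^2$. Thus, for
 $\delta\geq1/2$, Theorem \ref{theo:main} contains \cite[Theorem 5.5]{RF} as
 stated. For $\delta<1/2$, either $\ctlip<\delta$ and Theorem \ref{theo:main}
 applies, or $\ctlip\geq\delta$ and the statement is false by Counterexample
 \ref{cex}.

\item The discrepancy comes from the drift term in \cite[Lemma 5.4]{RF}, where
 a factor $\delta$ stands in place of the factor $1/\delta$ given by the
 Cauchy--Schwarz inequality. With the right factor, \eqref{eq:printed} becomes
 \[
 2\ctlip^2\Bigl(\frac1{\delta^2}+\frac1{2\delta}\Bigr)<1,
 \]
 which is the existence condition of \cite[Theorem 3.1]{KMR} up to the
 normalization of the noise. It implies $\ctlip^2<\min(\delta^2,\delta)$, hence
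 \eqref{eq:small}. Theorem \ref{theo:main} therefore contains this corrected
 statement as well, for every $\delta>0$.
\end{enumerate}
\end{remark}

\end{document}
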